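\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BSS}{\mathrm{BSS}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Best Separable State by Gaussian Elimination and Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a measurement $0\preceq M\preceq I$ on $\C^n\otimes\C^n$ accepts some product state with certainty. Anderson, Hopkins, and Rajaraman showed how to find a product state of value $1-\epsilon$ in time $n^{O(\sqrt{n/\epsilon})}$, and one of value $q/n$ in time $n^{O(\sqrt q)}$.

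We give a short, self-contained proof of both results. For every $k\ge2$, one deterministic algorithm reaches value $k^2/(k^2+64n)$ in time $n^{O(k)}$. It solves a linear system to obtain a polynomial whose mixed Hessian is everywhere fixed by $M$. It then climbs this polynomial, in the spirit of the argmax principle of Jeronimo, Wu, and Xu, until the Hessian is nearly rank one. The climb is analyzed by a single Cauchy estimate. The proof needs no semidefinite program, no pseudodistribution, and no optimization subroutine.
\end{abstract}

\section{Introduction}

How well can an unentangled state pass a quantum test? For a Hermitian operator $M$ on $\C^n\otimes\C^n$ with $0\preceq M\preceq I$, the \emph{best separable state} problem asks for
\[
\BSS(M)=\max_{\norm x=\norm y=1}\ip{x\otimes y,\,M(x\otimes y)}.
\]
This is the optimization problem behind the class QMA[2], and many tensor problems reduce to it \cite{HM13}. We consider \emph{perfect completeness}, the promise that $\BSS(M)=1$. It says that $\ker(I-M)$, viewed as a space of $n\times n$ matrices, contains a matrix of rank one.

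Barak, Kothari, and Steurer \cite{BKS17} gave the first subexponential algorithm under this promise. Anderson, Hopkins, and Rajaraman improved it as follows.

\begin{theorem}[\cite{AHR26}]\label{thm:ahr}
\leavevmode
\begin{enumerate}
\item For $0<\epsilon<1$, time $n^{O(\sqrt{n/\epsilon})}$ suffices to tell $\BSS(M)=1$ from $\BSS(M)\le1-\epsilon$.
\item For $1\le q\le n/2$, time $n^{O(\sqrt q)}$ suffices to tell $\BSS(M)=1$ from $\BSS(M)\le q/n$.
\end{enumerate}
When $\BSS(M)=1$, a product state of value greater than $1-\epsilon$, respectively $q/n$, can be found within the same time.
\end{theorem}

Our contribution is a simpler proof of this theorem. Both parts, including search, come from one statement.

\begin{theorem}[Main result]\label{thm:main}
Given $M$ and an integer $k\ge2$, a deterministic algorithm running in time $n^{O(k)}$ either reports correctly that $\BSS(M)<1$, or finds a product state of value at least
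\[
\frac{k^2}{k^2+64n}.
\]
\end{theorem}

The simplest earlier argument we know is that of Jeronimo, Wu, and Xu \cite{JWX26a}. It solves a sum-of-squares (SoS) relaxation, builds a polynomial from the pseudomoments, and applies first- and second-order optimality conditions at a maximizer. For search it calls a Riemannian trust-region method to find an approximate second-order local maximum. We keep the idea of maximizing a polynomial and simplify the rest in two ways.
\begin{itemize}
\item A homogeneous linear system replaces the SoS relaxation. Over $\C$, positivity is not needed, and \emph{any} nonzero solution can be rounded.
\item One inequality, valid at every point where the polynomial is nonzero (Lemma~\ref{lem:growth}), replaces both the optimality conditions and the trust-region method. It says that either we can round, or an explicit step increases the polynomial by a constant factor.
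\end{itemize}

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the whole proof, including numerical precision. Theorem~\ref{thm:ahr} is a statement over $\C$, but \cite{AHR26} also proves a version for real vectors. Section~\ref{sec:real} recovers that version; only there do we use a semidefinite program.

\paragraph{Open problem}
Can the real version also be solved in the same time by linear algebra and local search alone?

\subsection{Related work}

\paragraph{Sum-of-squares rounding}
The aim of finding a nearly rank-one matrix inside $\ker(I-M)$, and the plan of making progress until one appears, go back to \cite{BKS17}. The proof in \cite{AHR26} follows this plan by conditioning a pseudodistribution on coordinates. Its second part needs a separate rounding scheme and a case analysis of affine reweighings. That paper also proves a pinning lemma of independent interest, which we do not address.

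\paragraph{The argmax principle}
The work closest to ours is \cite{JWX26a}. The idea that a degree-$k$ polynomial has, at its maximum on the sphere, a Hessian that is rank one up to a relative error $O(1/k)$ is taken from there. Their BSS result is part 1 of Theorem~\ref{thm:ahr}, although the same estimate is strong enough for part 2. Their rounding for the $2\to4$ norm uses a multiplicative local search over discretized real circles, which resembles our loop. In \cite{JWX26b} they apply the principle to complex symmetric tensors. This gives an eigenvalue algorithm for $\BSS(M)$ with additive error $\epsilon$ and no completeness promise, in time $\exp(\widetilde O(\sqrt n/\epsilon))$.

\paragraph{Linear hierarchies}
Our linear system is the Nullstellensatz hierarchy of Johnston, Lovitz, and Vijayaraghavan \cite{JLV22} (see also \cite{DJL24}), written in terms of polynomials. We use no result about it. Theorem~\ref{thm:main} can be read as a convergence rate and a rounding algorithm for that hierarchy.

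\paragraph{Classical tools}
We use Euler's identity for homogeneous polynomials, the polarization formula, and Cauchy's coefficient estimate. Multiplying $f(z)$ by $f(-z)$ is the familiar device from Graeffe's root-squaring method.

\section{Technical Overview}

\paragraph{The linear relaxation}
If $M$ fixes $x_*\otimes y_*$, consider $F(u,v)=(x_*^\top u)^k(y_*^\top v)^k$. Its matrix $H$ of mixed second derivatives is everywhere a multiple of $x_*y_*^\top$, so $MH=H$. This condition is linear in the coefficients of $F$. We take any nonzero $F$ of the same degrees that satisfies it, and look for a point where $H$ is nearly rank one.

\paragraph{Rounding}
At a pair of unit vectors, $H/F$ is a rank-one matrix plus the mixed Hessian $S$ of $\log F$. By homogeneity, the rank-one part has norm at least $k^2$. Moving a distance $1/\sqrt k$ along the spheres is the natural scale for a polynomial of degree $k$. If no such move greatly increases $|F|$, Cauchy's estimate bounds each row of $S$ by $O(k)$. The ratio of squared error to squared signal is then $O(nk^2/k^4)=O(n/k^2)$, which is the bound in Theorem~\ref{thm:main}.

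\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$. The entries of $M$ have rational real and imaginary parts, and running times omit a factor polynomial in their bit length. We identify $x\otimes y$ with the matrix $xy^\top$, so that $M$ acts on $n\times n$ matrices with the Frobenius inner product. Transposition does not conjugate. For nonzero vectors, write
\[
\widehat w=\frac{w}{\norm w},\qquad
\val(x,y)=\frac{\ip{xy^\top,M(xy^\top)}}{\norm x^2\norm y^2}.
\]

Fix $k\ge2$. A \emph{form} is a polynomial $F(u,v)$ in $u,v\in\C^n$ that is homogeneous of degree $k$ in $u$ and of degree $k$ in $v$. It has at most $n^{2k}$ monomials. Its \emph{mixed Hessian} is the matrix $H$ with entries $H_{ij}=\partial^2F/\partial u_i\partial v_j$. At a point $(u,v)$ where $F\neq0$, set
\[
g=\frac{\nabla_uF}{F},\qquad h=\frac{\nabla_vF}{F},\qquad R=\frac HF,\qquad S=R-gh^\top .
\]
Euler's identity, applied to $F$ as a function of $v$ and to $\nabla_vF$ as a function of $u$, gives
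\begin{equation}\label{eq:euler}
v^\top h=k,\qquad u^\top R=k\,h^\top .
\end{equation}
Finally, let $\Omega$ be the set of $(2k)$-th roots of unity, each multiplied by $1/\sqrt k$. Note that $\Omega=-\Omega$.

\section{Best Separable State: $1$ vs $k^2/(k^2+64n)$}\label{sec:main}

We show that the following algorithm satisfies Theorem~\ref{thm:main}.

\begin{mdframed}
\begin{algorithm}[Solve and climb]\label{alg}
\leavevmode
\begin{description}
\item[Input:] The operator $M$ and an integer $k\ge2$.
\item[Operations:]\leavevmode
\begin{enumerate}
\item Find a nonzero form $F$ such that $(I-M)H$ is identically zero. If there is none, report $\BSS(M)<1$ and stop. Divide $F$ by a coefficient of largest modulus.
\item Let $u_{i_1}\cdots u_{i_k}v_{j_1}\cdots v_{j_k}$ be a monomial with coefficient $1$. Among the pairs $\bigl(\sum_\ell\pm e_{i_\ell},\sum_\ell\pm e_{j_\ell}\bigr)$, take one maximizing $|F|$. Normalize both vectors to get $(u,v)$.
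\item While some row $S_i$ of $S$ at $(u,v)$ has norm greater than $8k$, put $a=e_i$ and $b=\overline{S_i}^{\,\top}/\norm{S_i}$, and replace $(u,v)$ by a pair maximizing $|F|$ among
\[
\bigl(\widehat{u+sa},\ \widehat{v+tb}\bigr),\qquad s,t\in\Omega .
\]
\end{enumerate}
\item[Output:] $x=R\bar h/\norm h^2$ and $y=h$, evaluated at the final $(u,v)$.
\end{description}
\end{algorithm}
\end{mdframed}

\subsection{The rounding success condition}

The output is good whenever $S$ is small.

\begin{lemma}[Rounding]\label{lem:round}
Let $u,v$ be unit vectors with $F(u,v)\ne0$ and $MR=R$. Then $y=h$ and $x=R\bar h/\norm h^2$ are nonzero, and
\[
\val(x,y)\ge\frac{k^4}{k^4+\norm S_F^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $v^\top y=k$ and $u^\top x=k$. Hence $Z=xy^\top$ has $\norm Z_F\ge k^2$.

Each row of $Z$ is the orthogonal projection of the same row of $R$ onto the line spanned by $h^\top$. Therefore $R-Z$ is orthogonal to $Z$, and $\norm{R-Z}_F\le\norm{R-gh^\top}_F=\norm S_F$. Since $0\preceq M\preceq I$, Cauchy--Schwarz gives
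\begin{equation}\label{eq:cs}
\norm Z_F^2=\ip{Z,R}=\ip{Z,MR}\le\ip{Z,MZ}^{1/2}\,\norm R_F .
\end{equation}
Thus
\[
\val(x,y)\ge\frac{\norm Z_F^2}{\norm R_F^2}
=\frac{\norm Z_F^2}{\norm Z_F^2+\norm{R-Z}_F^2}
\ge\frac{k^4}{k^4+\norm S_F^2}.\qedhere
\]
\end{proof}

\subsection{A growth lemma}

If $S$ is not small, we can increase $|F|$. This holds for every form.

\begin{lemma}[Growth]\label{lem:growth}
Let $u,v,a,b$ be unit vectors with $F(u,v)\ne0$, and let
\[
m=\max_{s,t\in\Omega}\frac{\bigl|F\bigl(\widehat{u+sa},\widehat{v+tb}\bigr)\bigr|}{|F(u,v)|}.
\]
Then $2\,|a^\top Sb|\le e^2k\,m^2$. In particular, $|a^\top Sb|>8k$ implies $m>4/e>1.47$.
\end{lemma}

\begin{proof}
The vectors being normalized are nonzero, since $|s|=|t|<1$. Write
\[
f(s,t)=\frac{F(u+sa,v+tb)}{F(u,v)}=1+(a^\top g)\,s+(h^\top b)\,t+(a^\top Rb)\,st+\cdots,
\]
where each omitted term is divisible by $s^2$ or $t^2$. The coefficient of $st$ in $f(s,t)f(-s,-t)$ is
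\[
2\,a^\top Rb-2(a^\top g)(h^\top b)=2\,a^\top Sb .
\]
This product has degree at most $2k$ in each variable. For $0\le j\le2k$, the average of $s^{j-1}$ over $\Omega$ vanishes unless $j=1$. Hence
\begin{equation}\label{eq:cauchy}
2\,a^\top Sb=\E_{s,t\in\Omega}\frac{f(s,t)f(-s,-t)}{st}.
\end{equation}
For $s,t\in\Omega$, homogeneity gives $|f(s,t)|\le m\norm{u+sa}^k\norm{v+tb}^k$. Moreover,
\[
\norm{u+sa}\,\norm{u-sa}\le\tfrac12\bigl(\norm{u+sa}^2+\norm{u-sa}^2\bigr)=1+\tfrac1k,
\]
and the same holds for $v\pm tb$. So the numerator in \eqref{eq:cauchy} has modulus at most $m^2(1+1/k)^{2k}\le e^2m^2$. The denominator has modulus $1/k$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The linear system.} Step 1 is a homogeneous system with at most $n^{2k}$ unknowns and $n^{2k}$ equations. Gaussian elimination solves it exactly in time $n^{O(k)}$. If $\BSS(M)=1$, then $M$ fixes some nonzero $x_*y_*^\top$, because $I-M\succeq0$. The form $(x_*^\top u)^k(y_*^\top v)^k$ is then a nonzero solution. So a report that $\BSS(M)<1$ is always correct.

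\emph{The starting point.} For uniformly random signs $\sigma_\ell,\tau_\ell$, the polarization formula reads
\[
\E\Bigl[\sigma_1\cdots\sigma_k\,\tau_1\cdots\tau_k\;F\Bigl(\sum_\ell\sigma_\ell e_{i_\ell},\sum_\ell\tau_\ell e_{j_\ell}\Bigr)\Bigr]
=\frac{\partial^{2k}F}{\partial u_{i_1}\cdots\partial u_{i_k}\,\partial v_{j_1}\cdots\partial v_{j_k}}.
\]
(Both sides equal the coefficient of $\sigma_1\cdots\sigma_k\tau_1\cdots\tau_k$ in the substituted form.) The right side is a product of factorials, so one of the $4^k$ pairs has $|F|\ge1$. Its vectors have norm at most $k$, so Step 2 ends with $|F(u,v)|\ge k^{-2k}$.

\emph{The loop.} In Step 3 we have $a^\top Sb=\norm{S_i}>8k$, so by Lemma~\ref{lem:growth} each iteration multiplies $|F|$ by more than $1.47$. On unit vectors $|F|\le n^{2k}$. The loop therefore stops after $O(k\log(nk))$ iterations, each taking time $n^{O(k)}$. At that point $\norm S_F^2\le64nk^2$, and Lemma~\ref{lem:round} gives $\val(x,y)\ge k^2/(k^2+64n)$.

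\emph{Precision.} Only the normalized pairs in Steps 2 and 3 need irrational numbers. Replace each of their vectors by a rational \emph{unit} vector within distance $\delta=(nk)^{-2k}/(200k)$. Stereographic projection supplies one with $O(k\log(nk))$ bits per coordinate. This changes $F$ by at most $2kn^{2k}\delta=k^{-2k}/100$. So the starting value is at least $0.99\,k^{-2k}$, and each iteration still gains a factor $1.4$. The stopping test and the output are computed exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ahr}]
For part 1 take $k=\lceil8\sqrt{n/\epsilon}\,\rceil$, and for part 2 take $k=\lceil12\sqrt q\,\rceil$. Any pair output by Algorithm~\ref{alg} then has value at least
\begin{equation}\label{eq:params}
\frac1{1+\epsilon}>1-\epsilon,
\qquad\text{respectively}\qquad
\frac{144q}{144q+64n}\ge\frac{144q}{136n}>\frac qn .
\end{equation}
Thus the algorithm outputs a pair of the required value when $\BSS(M)=1$, and outputs no pair when $\BSS(M)$ is at most the threshold.
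\end{proof}

\section{Real vectors}\label{sec:real}

This section is not needed for Theorems~\ref{thm:ahr} and~\ref{thm:main}. It treats the variant in which $M$, $x$ and $y$ are real.

\begin{theorem}\label{thm:real}
Theorem~\ref{thm:ahr} also holds when $M$ is real and the maximum defining $\BSS(M)$ is taken over real vectors.
\end{theorem}

The linear system alone cannot give this. The span of $I$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ contains a complex rank-one matrix, yet its projector has real value $1/2$. So we add the usual SoS constraints. Take $k$ even, and write a real form as $F(u,v)=L\bigl[(u^\top X)^k(v^\top Y)^k\bigr]$, where $L$ is a linear functional on real forms in new variables $X,Y$. We require
\begin{equation}\label{eq:sos}
L\bigl[\norm X^k\norm Y^k\bigr]=1,\qquad L[p^2]\ge0\ \text{ for all real $p$ of bidegree }(k/2,k/2).
\end{equation}
The real growth lemma is a finite-step version of the second-order argument of \cite{JWX26a}.

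\begin{lemma}\label{lem:real}
Assume \eqref{eq:sos}. Let $u,v$ be real unit vectors with $F(u,v)\ne0$, and suppose $\norm{S_i}>8k$. Let $a=\widehat{e_i-u_iu}$ and $b=S_i^\top/\norm{S_i}$. Then one of the four pairs $(\widehat{u\pm a/\sqrt k},\,v)$ and $(u,\,\widehat{v\pm b/\sqrt k})$ increases $F$ by a factor greater than $1.8$.
\end{lemma}

\begin{proof}
Euler's identity gives $u^\top S=0$ and $Sv=0$. Hence $a$ is well defined, $a\perp u$, $b\perp v$, and $a^\top Sb>8k$. Let $p_0=(u^\top X)^{k/2}(v^\top Y)^{k/2}$, and rescale $L$ so that $F(u,v)=L[p_0^2]=1$. Obtain $p_1$ from $p_0$ by changing one factor $u^\top X$ to $a^\top X$. Obtain $p_2$ from $p_0$ by changing one factor $v^\top Y$ to $b^\top Y$. Cauchy--Schwarz for the components of $p_1,p_2$ orthogonal to $p_0$ gives
\[
8k<a^\top Sb=k^2\bigl(L[p_1p_2]-L[p_0p_1]\,L[p_0p_2]\bigr)\le k^2\sqrt{L[p_1^2]\,L[p_2^2]}.
\]
Suppose $L[p_1^2]>8/k$; the other case is symmetric. In the binomial expansion of the following average, the odd terms cancel and the even terms are nonnegative by \eqref{eq:sos}. So
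\[
\E_{\pm}F\bigl(u\pm a/\sqrt k,\,v\bigr)\ge1+\frac1k\binom k2L[p_1^2]>3 .
\]
Normalizing divides this by $(1+1/k)^{k/2}\le\sqrt e$, and $3/\sqrt e>1.8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Round $k$ up to an even number. In Algorithm~\ref{alg}, add \eqref{eq:sos} to Step 1 and use the four pairs of Lemma~\ref{lem:real} in Step 3. Evaluation at a real unit witness $(x_*,y_*)$ is a feasible $L$. All vectors stay real, and the analysis of Section~\ref{sec:proof} applies unchanged.

It remains to account for solving Step 1 approximately. The functionals satisfying \eqref{eq:sos} form a convex body within the normalization hyperplane, and their values on monomials lie in $[-1,1]$. The body contains a ball of radius $(nk)^{-O(k)}$ around the normalized Gaussian expectation, since $\E p^2$ is at least the sum of the squared coefficients of $p$ (expand in Hermite polynomials). Over such a body, the ellipsoid method minimizes a convex quadratic to additive error $\eta^2$, in time polynomial in the dimension, the input length and $\log(1/\eta)$ \cite{GLS88}. We minimize the sum of the squared coefficients of $(I-M)H$, and reject if the result exceeds $\eta^2$.

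Since $\norm X^k\norm Y^k$ is a sum of $n^k$ monomials, $F$ has a coefficient of size at least $n^{-k}$ before scaling. So $|F|\ge(nk)^{-O(k)}$ throughout the loop, and at the end $\norm{(I-M)R}_F\le\eta\,(nk)^{O(k)}$. By \eqref{eq:cs} and $\norm R_F\ge1$, our lower bound on $\sqrt{\val(x,y)}$ drops by at most this amount. The strict inequalities in \eqref{eq:params} hold with margin $(nk)^{-O(1)}$, so $\eta=(nk)^{-Ck}$ suffices for a large constant $C$.
\end{proof}

\begin{thebibliography}{JWX26b}

\bibitem[AHR26]{AHR26}
P.~Anderson, S.~B. Hopkins, and A.~Rajaraman.
A simple algorithm for best separable state.
arXiv:2608.10147, 2026.

\bibitem[BKS17]{BKS17}
B.~Barak, P.~K. Kothari, and D.~Steurer.
Quantum entanglement, sum of squares, and the log rank conjecture.
In \emph{STOC}, 2017.

\bibitem[DJL24]{DJL24}
H.~Derksen, N.~Johnston, and B.~Lovitz.
X-arability of mixed quantum states.
arXiv:2409.18948, 2024.

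\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}, Chapter~4.
Springer, 1988.

\bibitem[HM13]{HM13}
A.~W. Harrow and A.~Montanaro.
Testing product states, quantum Merlin--Arthur games and tensor optimization.
\emph{Journal of the ACM}, 60(1), 2013.

\bibitem[JLV22]{JLV22}
N.~Johnston, B.~Lovitz, and A.~Vijayaraghavan.
A complete hierarchy of linear systems for certifying quantum entanglement of subspaces.
arXiv:2210.16389, 2022.

\bibitem[JWX26a]{JWX26a}
F.~G. Jeronimo, P.~Wu, and H.~Xu.
An argmax principle for sum-of-squares relaxations on the sphere.
arXiv:2608.02594, 2026.

\bibitem[JWX26b]{JWX26b}
F.~G. Jeronimo, P.~Wu, and H.~Xu.
Optimal quantum de Finetti theorems via argmax rounding.
arXiv:2608.02590, 2026.

\end{thebibliography}

\end{document}
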